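\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.10in, right=1.10in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

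\begin{document}

\title[A rigid body in a compressible inviscid fluid]
{A short proof of well-posedness for a rigid body in a compressible inviscid fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rousset and Su proved that the three dimensional compressible Euler equations in a bounded container, coupled with Newton's laws for an immersed rigid body, have a unique local classical solution for compatible data in $H^m$, $m\geq 3$. We prove the same theorem by a direct fixed-point argument in Lagrangian coordinates. The pressure is computed from a scalar wave equation with a Neumann condition, and the velocity by an integration in time. No derivative is lost, because integration over parallel surfaces extends the force on the body into the fluid as a function which is as regular as its integrand. Neither the system nor its data are regularized, and no existence theorem for hyperbolic boundary value problems is quoted.
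\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a rigid body that moves freely in a bounded container filled with a compressible inviscid fluid. Rousset and Su \cite{RS} showed that this system has a unique local classical solution, for a body of any shape and a general equation of state. Our purpose is to give a shorter and more elementary proof of their theorem, with the same hypotheses and the same conclusion.

\subsection{Statement of the problem}

Let $\Omega\subset\R^3$ be a smooth bounded domain. At time $t=0$ the body occupies a connected set $\So(0)\subset\Omega$, the closure of a smooth open set, and its center of mass is the origin. It has mass $m_\So>0$ and a positive definite inertia tensor $\mathbb J_0$. Its position at time $t$ is $\So(t)=h(t)+Q(t)\So(0)$ with $Q(t)\in SO(3)$, and its velocity is
\[
u_\So(t,y)=l(t)+\omega(t)\times(y-h(t)),\qquad\text{where}\quad h'=l,\quad Q'x=\omega\times Qx .
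\]
The fluid fills $\Fl(t)=\Omega\setminus\So(t)$, whose outward unit normal is denoted by $n$. Its pressure, velocity and entropy are $p$, $u$ and $s$. The density $\rho$ and the sound speed $c$ are given smooth positive functions of $(p,s)$ on an open set $\Us\subset\R^2$, and we put $\kappa=1/(\rho c^2)$. The system is the following.
\begin{itemize}
\item Fluid equations, in $\Fl(t)$:
\begin{equation}\label{euler}
\kappa(\pt+u\cdot\nabla)p+\Div u=0,\qquad \rho(\pt+u\cdot\nabla)u+\nabla p=0,\qquad (\pt+u\cdot\nabla)s=0 .
\end{equation}
\item Rigid body equations:
\begin{equation}\label{newton}
m_\So l'=\int_{\partial\So(t)}pn\dd\Gamma,\qquad (Q\mathbb J_0Q^\intercal\omega)'=\int_{\partial\So(t)}(y-h)\times pn\dd\Gamma .
\end{equation}
\item Boundary conditions:
\begin{equation}\label{slip}
u\cdot n=u_\So\cdot n\quad\text{on }\partial\So(t),\qquad u\cdot n=0\quad\text{on }\partial\Omega .
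\end{equation}
\item Initial conditions:
\begin{equation}\label{init}
(p,u,s)(0)=(p_0,u_0,s_0),\qquad (h,Q,l,\omega)(0)=(0,I,l_0,\omega_0).
\end{equation}
\end{itemize}

The corresponding problems for viscous fluids and for incompressible perfect fluids have a large literature; see \cite{Fe,Ta} and \cite{GST,HST} respectively. For the compressible Euler equations in a fixed container, classical solutions were constructed in the barotropic case by Ebin \cite{Eb} (for subsonic flows), Beir\~ao da Veiga \cite{BdV} and Agemi \cite{Ag}, and in the non-isentropic case by Schochet \cite{Sch}. Secchi \cite{Se} treated barotropic flow in a domain whose motion is prescribed. With a free body, Feireisl and M\'acha \cite{FM} obtained weak solutions, and Li and Wiedemann \cite{LW} studied measure-valued solutions and weak-strong uniqueness. The only construction of classical solutions of \eqref{euler}--\eqref{init} known to us is that of \cite{RS}.

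\subsection{Main result}

For an open set $\Os$, let $X^k([0,T];\Os)=\bigcap_{j=0}^kC^j([0,T];H^{k-j}(\Os))$. The following statement is \cite[Theorem 1.1]{RS}.

\begin{thm}\label{main}
Let $m\geq3$ be an integer. Assume that
\begin{itemize}
\item $p_0,u_0,s_0\in H^m(\Fl(0))$ and $l_0,\omega_0\in\R^3$;
\item these data are compatible up to order $m-1$ (Definition \ref{compat});
\item $(p_0,s_0)$ maps $\overline{\Fl(0)}$ into $\Us$.
\end{itemize}
Then, for some $T>0$, the problem \eqref{euler}--\eqref{init} has exactly one classical solution whose transform \eqref{bar} to the domain $\Fl(0)$ satisfies
\[
\bar p,\bar u,\bar s\in X^m([0,T];\Fl(0)),\qquad \bar l,\bar\omega\in C^m([0,T]),
\]
with $(\bar p,\bar s)$ taking its values in $\Us$ on $[0,T]\times\overline{\Fl(0)}$.
\end{thm}

\begin{rmk}
The proof makes no assumption on the Mach number or on the topology of $\Fl(0)$. For several bodies, one applies Lemma \ref{force} to each of them and the rest is unchanged.
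\end{rmk}

The obstacle identified in \cite{RS} is that the boundary is characteristic. The energy does not control the trace of the pressure at top order, so that updating the fluid and the body in turn appears to lose a derivative. Rousset and Su therefore smooth the data while keeping them compatible, as in \cite{RM}, and perturb the equations to make the boundary non-characteristic. They solve the perturbed system by means of a quasilinear existence theorem from \cite{Sch} and a fixed point. They then prove uniform estimates for the conormal derivatives, the vorticity, the entropy and the normal derivatives, pass to the limit, and recover continuity in time.

We work instead with the unperturbed system in Lagrangian coordinates. The entropy is then a given function, and the pressure solves a wave equation whose Neumann datum contains the acceleration of the body. This equation does not require a Sobolev bound of order $m$ on the boundary. It is enough that the datum be the \emph{trace} of a function with $m$ derivatives in the fluid (Proposition \ref{wave}). Two observations then close the iteration.

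First, the integral of a trace over the surface of the body is again a trace: one integrates over the parallel surfaces as well (Lemma \ref{force}). The acceleration of the body is therefore a lower order term, just like the term that comes from the curvature of a fixed wall. Second, the boundary particles of an iterate may leave the walls, but projecting them to the nearest point of the wall does not change the gradient of the distance function. After this projection the boundary condition is exactly the natural Neumann condition of the wave equation (Section \ref{sec_pressure}).

The other ingredients are known. The splitting into a wave equation and a div-curl system goes back to \cite{Eb,BdV,Ag}. Differentiation of the distance to a moving body along particle paths is used in \cite{GST}, and time-integrated Lagrangian equations for the curl and the divergence are used in \cite{CS}. Proposition \ref{wave} is of a classical type: we prove it by the energy method of \cite[Chapter 3]{LM} and an induction in the manner of Dafermos and Hrusa \cite{DH} and Kato \cite{Ka}; see also \cite{Ko}. The change of variables \eqref{bar} and the energy used for uniqueness are those of \cite{RS}.

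\subsection{Organization of the paper}

Section \ref{sec_form} contains the variables in which Theorem \ref{main} is stated and those in which it is proved. The linear wave equation is solved in Section \ref{sec_wave}. The iteration map is defined and estimated in Section \ref{sec_est}, and Section \ref{sec_proof} concludes. Three elementary lemmas are proved in the appendix.

\subsection{Notations}\label{notation}

We write $\Fl=\Fl(0)$, $\Sigma=\partial\So(0)$ and $\Gamma=\partial\Fl=\Sigma\cup\partial\Omega$. We fix $d_0\in C^\infty(\R^3)$ which near $\Gamma$ is the signed distance to $\Gamma$, negative in $\Fl$, and we extend the normal by $n=\nabla d_0$. A prime is a time derivative, $(\nabla v)_{ij}=\partial_jv_i$, and compositions and inverses of maps are taken at fixed time.

Let $0<T\leq1$, $H^k=H^k(\Fl)$, $CH^k=C([0,T];H^k)$ and $X^k=X^k([0,T];\Fl)$. We set
\[
|f(t)|_k=\sum_{|\alpha|\leq k}\|\partial_{t,x}^\alpha f(t)\|_{L^2},\qquad \|f\|_k=\operatorname*{ess\,sup}_{0<t<T}|f(t)|_k,\qquad W^k=\{f:\|f\|_k<\infty\}.
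\]
For $k\geq1$ we also use
\[
Y^k=\{f: f,f'\in W^{k-1}\},\qquad [f]_k=|f(0)|_{k-1}+T\|f'\|_{k-1},
\]
and we put $Y^0=W^0$, $[f]_0=T\|f\|_0$. Thus, for $k\geq 1$,
\[
W^k\subset Y^k\subset X^{k-1},\qquad \|f\|_{k-1}\leq[f]_k,\qquad [f']_{k-1}\leq[f]_k .
\]
We write $f\equiv_jg$ if $\pt^if(0)=\pt^ig(0)$ for $0\leq i\leq j$. Since $\|f\|_{L^2(\Gamma)}^2\leq C\|f\|_{L^2}\|f\|_{H^1}$, the trace of a function in $W^1$ belongs to $C([0,T];L^2(\Gamma))$. So the relation $\equiv_{k-1}$ makes sense for functions in $W^k$, both in $\Fl$ and on $\Gamma$.

Besides Sobolev spaces and the fixed-point theorems of Banach and Schauder, we use four standard facts.

\smallskip
\emph{Products.} Since $H^i\cdot H^j\subset L^2$ for integers $i,j\geq0$ with $i+j\geq2$, the Leibniz rule gives
\begin{equation}\label{product}
\|fg\|_{H^k}\leq C\|f\|_{H^j}\|g\|_{H^k},\qquad |(fg)(t)|_k\leq C|f(t)|_j|g(t)|_k\qquad(0\leq k\leq j,\ j\geq2).
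\end{equation}
Likewise, composition with a smooth function preserves $W^j$ and $X^j$ for $j\geq2$, with bounds independent of $T$.

\emph{The Laplacian} \cite[Chapter 2]{LM}. For $j\geq2$, the maps $f\mapsto(\Delta f,f|_\Gamma)$ and $f\mapsto(f-\Delta f,\partial_nf)$ are isomorphisms from $H^j$ onto $H^{j-2}\times H^{j-1/2}(\Gamma)$ and $H^{j-2}\times H^{j-3/2}(\Gamma)$ respectively. The harmonic extension $\mathcal H:H^{j-1/2}(\Gamma)\to H^j$ is bounded for $j\geq1$.

\emph{Friedrichs' lemma} \cite{Fr}. Let $f_\sigma$ be the mollification of $f\in L^2(\R\times\Fl)$ in time at scale $\sigma$. If $a$ and $a'$ are bounded, then $af_\sigma-(af)_\sigma\to0$ in $H^1(\R;L^2)$ as $\sigma\to0$.

\emph{Geometric series.} If a linear operator $\Ks$ has norm at most $1/2$ on both $CH^i$ and $CH^j$, where $i<j$, then
\begin{equation}\label{series}
f\in CH^i,\quad f-\Ks f\in CH^j\quad\Longrightarrow\quad f\in CH^j,\quad \|f\|_{CH^j}\leq2\|f-\Ks f\|_{CH^j}.
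\end{equation}

\section{Formulation in a time independent domain}\label{sec_form}

\subsection{The variables of Theorem \ref{main}}

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\So(0)$, and let $\phi$ be the flow of $\chi u_\So$. For small times, $\phi(t,x)=h(t)+Q(t)x$ near $\So(0)$ and $\phi(t,x)=x$ near $\partial\Omega$, so that $\phi(t,\Fl)=\Fl(t)$. If $l,\omega\in C^m$, then $\phi$ and $\phi^{-1}$ are $C^{m+1}$ in time with values in smooth maps. Following \cite{RS}, set
\begin{equation}\label{bar}
\bar p=p\circ\phi,\qquad \bar u=(\nabla\phi)^{-1}u\circ\phi,\qquad \bar s=s\circ\phi,\qquad \Theta=(\bar l,\bar\omega)=(Q^\intercal l,Q^\intercal\omega).
\end{equation}
We also write
\[
w=\bar u-(\nabla\phi)^{-1}\phi',\quad D=\pt+w\cdot\nabla,\quad M=\nabla\phi^\intercal\nabla\phi,\quad \mathbb M=\operatorname{diag}(m_\So I,\mathbb J_0),\quad K=(n,x\times n).
\]
By the chain rule, \eqref{euler} and \eqref{newton} become\footnote{We always mean the system given by the chain rule. Two lower order terms are printed slightly differently in \cite{RS}.}
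\begin{equation}\label{fixed}
\left\{\begin{aligned}
&\kappa D\bar p+\Div\bar u=-\bar u\cdot\nabla\log\det\nabla\phi,\\
&\rho MD\bar u+\nabla\bar p=-\rho\nabla\phi^\intercal(D\nabla\phi)\bar u,\\
&D\bar s=0,\\
&\mathbb M\Theta'-\int_\Sigma\bar pK\dd\Gamma=\big(m_\So\bar l\times\bar\omega,\ (\mathbb J_0\bar\omega)\times\bar\omega\big).
\end{aligned}\right.
\end{equation}
The condition \eqref{slip} becomes $w\cdot n=0$ on $\Gamma$, that is, $\bar u\cdot n=K\cdot\Theta$ on $\Sigma$ and $\bar u\cdot n=0$ on $\partial\Omega$.

The map $\phi$ is determined by $\Theta$ through ordinary differential equations. Hence formal differentiation of \eqref{fixed} expresses the time derivatives of $(\bar p,\bar u,\bar s,\Theta)$ and of $w$ at $t=0$ in terms of the data. We call them the formal derivatives.

\begin{definition}\label{compat}
The data are compatible up to order $m-1$ if the formal derivatives satisfy $\pt^jw(0)\cdot n=0$ on $\Gamma$ for $0\leq j\leq m-1$.
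\end{definition}

\subsection{Lagrangian variables}\label{sec_lag}

Our unknowns are the pressure $q(t,x)$ and the velocity $v(t,x)$ of the particle that starts from $x\in\Fl$. Its position is
\[
\xi(t,x)=x+\int_0^tv(\tau,x)\dd\tau .
\]
In these variables $\rho$ and $\kappa$ are always evaluated at $(q,s_0)$. Let $\nabla_\xi=(\nabla\xi)^{-\intercal}\nabla$, and define $\Div_\xi$ and $\curl_\xi$ accordingly. The fluid equations are $E_1=E_2=0$, where
\begin{equation}\label{lag}
E_1=\kappa q'+\Div_\xi v,\qquad E_2=v'+\rho^{-1}\nabla_\xi q .
\end{equation}
When the surface of the body is parametrized by $\xi|_\Sigma$, the laws \eqref{newton} give an equation for $z=(h,Q,l,\omega)$ of the form
\begin{equation}\label{ode}
z'=\mathcal R(z,\Phi),\qquad \Phi(t)=\int_\Sigma F\dd\Gamma,\qquad F=\big(q\cof(\nabla\xi)n,\ \xi\times q\cof(\nabla\xi)n\big),
\end{equation}
where $\mathcal R$ is smooth. We regard \eqref{ode}, with the initial value \eqref{init}, as the definition of $z$ in terms of $(q,v)$.

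The signed distance $d(t,y)$ to $\partial\Fl(t)$ equals $d_0(Q^\intercal(y-h))$ near the body and $d_0(y)$ near $\partial\Omega$. On $\Gamma$ we put
\[
\delta=d(t,\xi),\qquad N=(\nabla d)(t,\xi),\qquad b=\big(\pt^2d+2v\cdot\nabla\pt d+\nabla^2d(v,v)\big)(t,\xi).
\]
The boundary condition says that $\delta=0$, and for any $(q,v)$ we have
\begin{equation}\label{delta}
\delta''=v'\cdot N+b .
\end{equation}
Gluing the formulas for $\Sigma$ and $\partial\Omega$ with a cut-off in $x$, we see that
\begin{equation}\label{structure}
\delta,N,\delta',N'\text{ are smooth functions of }(x,\xi,v,z),\quad\text{and}\quad b\text{ is a smooth function of }(x,\xi,v,z,\Phi).
\end{equation}

The two sets of variables are related through $\psi=\phi^{-1}\circ\xi$. Given $(q,v)$, not necessarily a solution, for which $\psi$ is a diffeomorphism, let
\begin{equation}\label{dict}
\bar p=q\circ\psi^{-1},\qquad\bar u=(\nabla\phi)^{-1}(v\circ\psi^{-1}),\qquad\bar s=s_0\circ\psi^{-1}.
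\end{equation}
The chain rule and the rigidity of $\phi$ near $\Gamma$ give the following.
\begin{itemize}
\item[(i)] $\psi'=w\circ\psi$ and $D\bar s=0$. Moreover $\delta=d_0\circ\psi$ on $\Gamma$.
\item[(ii)] The first two equations of \eqref{fixed} hold up to the errors $E_1\circ\psi^{-1}$ and $\nabla\phi^\intercal((\rho E_2)\circ\psi^{-1})$.
\item[(iii)] The last equation of \eqref{fixed} holds with $\Sigma$ and its normal replaced by $\psi(t,\Sigma)$ and its normal.
\end{itemize}

\section{Existence and regularity for the wave equation}\label{sec_wave}

Given a function $a$ and a symmetric matrix field $A$, we consider
\begin{equation}\label{W}
(aP')'-\Div(A\nabla P-G)=f\ \text{ in }\Fl,\qquad (A\nabla P-G)\cdot n=0\ \text{ on }\Gamma,\qquad (P,P')(0)=(P_0,P_1).
\end{equation}
For $P\in W^1$ the first two conditions mean that
\[
\frac{\mathrm d}{\mathrm dt}\int_\Fl aP'\varphi+\int_\Fl(A\nabla P-G)\cdot\nabla\varphi=\int_\Fl f\varphi\qquad\text{for all }\varphi\in H^1.
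\]
Then $(P,P')$ is weakly continuous in $H^1\times L^2$, so that the third condition makes sense. We assume that, for some $\lambda>0$,
\begin{equation}\label{coef}
a,A\in Y^m,\qquad A(0)=I,\qquad a(0)\geq1/\lambda,\qquad |(a,A)(0)|_{m-1}\leq\lambda .
\end{equation}
For $1\leq k\leq m$ we take data $(P_0,P_1,f,G)\in H^k\times H^{k-1}\times Y^{k-1}\times Y^k$, of size
\[
\Ds_k=\|P_0\|_{H^k}+\|P_1\|_{H^{k-1}}+[f]_{k-1}+[G]_k .
\]
The equation determines the formal derivatives $P_j=\pt^jP(0)$ for $j\leq k$, and $\|P_j\|_{H^{k-j}}\leq C\Ds_k$ by \eqref{product}. We call the data \emph{$k$-admissible} if these derivatives satisfy $(A\nabla P-G)\cdot n\equiv_{k-2}0$ on $\Gamma$. For $k=1$ there is no condition.

\begin{prop}\label{wave}
There are $\eps_0,C>0$, depending only on $\lambda$, $m$ and $\Fl$, with the following property. Assume \eqref{coef} and
\[
\eps:=T\big(1+\|(a',A')\|_{m-1}\big)\leq\eps_0 .
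\]
Then, for $1\leq k\leq m$ and $k$-admissible data, \eqref{W} has a unique solution in $W^1$. It belongs to $X^k$, and $\|P\|_k\leq C\Ds_k$.
\end{prop}

\begin{proof}
{\bf Step 1}. \emph{The case $k=1$.}
If $P'$ can be used as a test function, we obtain
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\int_\Fl\big(a|P'|^2+A\nabla P\cdot\nabla P-2G\cdot\nabla P\big)=\int_\Fl\big(2fP'-a'|P'|^2+A'\nabla P\cdot\nabla P-2G'\cdot\nabla P\big).
\end{equation}
Since $T\|(a',A')\|_{L^\infty}\leq C\eps$, the coefficients $a$ and $A$ are uniformly positive. Together with $P=P_0+\int_0^tP'$, this gives $\|P\|_1^2\leq C\Ds_1^2+C\Ds_1\|P\|_1+C\eps\|P\|_1^2$, hence $\|P\|_1\leq C\Ds_1$. The computation applies to the Galerkin approximations in the basis of Neumann eigenfunctions of $\Delta$, and a weak-$*$ limit of these is a solution in $W^1$.

It remains to show that every solution $P\in W^1$ belongs to $X^1$ and satisfies \eqref{energy}; uniqueness then follows. Extend $a,A,G$ outside $[0,T]$ as constants in time and $f$ by zero. Continue $P$ to a slightly larger interval by solving backward from $0$ and forward from $T$. Its mollification $P_\sigma$ solves the equation and the boundary condition with $f$ and $G$ replaced by
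\[
f_\sigma+\big(aP_\sigma'-(aP')_\sigma\big)'\qquad\text{and}\qquad G_\sigma+A\nabla P_\sigma-(A\nabla P)_\sigma .
\]
By Friedrichs' lemma these tend to $f$ in $L^2_tL^2_x$ and to $G$ in $H^1_tL^2_x$, locally in time. Apply \eqref{energy} to the difference of two mollifications, starting from a time $t_0<0$ at which $(P_\sigma,P_\sigma')$ converges in $H^1\times L^2$. This shows that $P_\sigma\to P$ in $X^1$, and \eqref{energy} passes to the limit.

\smallskip
{\bf Step 2}. \emph{From $k$ to $k+1\leq m$.}
Let the data be $(k+1)$-admissible. The closed affine space
\[
\mathcal Z=\{Z\in X^{k+1}:\pt^jZ(0)=P_j\text{ for }j\leq k+1\}
\]
is not empty, by Lemma \ref{lift}. For $Z\in\mathcal Z$, \eqref{product} gives
\begin{equation}\label{source}
[a'Z']_k+[A'\nabla Z]_k\leq C\beta,\qquad \beta:=\Ds_{k+1}+\eps\|Z\|_{k+1}.
\end{equation}
Here the terms at $t=0$ are bounded by writing $a'Z'=(aZ')'-aZ''$, and similarly for $A'\nabla Z$. Let $\pi$ solve \eqref{W} with the data
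\[
\big(P_1,\ P_2,\ (f-a'Z')',\ G'-A'\nabla Z\big).
\]
This is the time derivative of \eqref{W}, with $P$ replaced by $Z$ where the derivative falls on a coefficient. Its formal derivatives are therefore $P_1,\dots,P_{k+1}$, and its data are $k$-admissible. By induction $\pi\in X^k$ and $\|\pi\|_k\leq C\beta$.

Put $P=P_0+\int_0^t\pi$. Integrating the equation for $\pi$ in time, we find for all $\varphi\in H^1$
\begin{equation}\label{integrated}
\int_\Fl(a\pi'+a'Z'-f)\varphi+\int_\Fl\Big(A\nabla P-G-\int_0^tA'\nabla(P-Z)\dd\tau\Big)\cdot\nabla\varphi=0 .
\end{equation}
Indeed, the left side is constant, and it vanishes at $t=0$ by the definition of $P_2$ and because $(\nabla P_0-G(0))\cdot n=0$.

Let $\Ns(f,G)$ be the element of $H^1$ that represents the functional $\varphi\mapsto\int_\Fl(f\varphi+G\cdot\nabla\varphi)$ in the scalar product of $H^1$. The operator $\Ns$ is bounded from $L^2\times L^2$ to $H^1$ and, by regularity for the Neumann problem, from $H^{k-1}\times H^k$ to $H^{k+1}$. Now \eqref{integrated} reads
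\[
P-\Ks P=\Ns\Big(P+f-a\pi'-a'Z',\ G-\int_0^tA'\nabla Z\Big),\qquad \Ks P:=\Ns\Big(0,\ (I-A)\nabla P+\int_0^tA'\nabla P\Big).
\]
Since $P\in CH^k$ and $\pi'\in CH^{k-1}$, the right side of the first equality belongs to $CH^{k+1}$, and its norm is at most $C\beta$ by \eqref{product} and \eqref{source}. Since $A(0)=I$, the operator $\Ks$ has norm at most $C\eps$ on $CH^1$ and on $CH^{k+1}$. By \eqref{series}, $P\in CH^{k+1}$. As $P'=\pi\in X^k$, we conclude that
\[
P\in\mathcal Z,\qquad\|P\|_{k+1}\leq C\Ds_{k+1}+C\eps\|Z\|_{k+1}.
\]
The map $Z\mapsto P$ is affine, and the same estimate with zero data shows that it is a contraction for small $\eps_0$. Its fixed point solves \eqref{W} by \eqref{integrated}, and satisfies the required bound.
\end{proof}

\section{Uniform estimates for the iteration}\label{sec_est}

Starting from $(q_0,v_0)=(p_0,u_0)$, formal differentiation of $E_1=E_2=0$ determines $(q_j,v_j)=\pt^j(q,v)(0)$ for $j\leq m-1$. These functions belong to $H^{m-j}$ by \eqref{product}. Lemma \ref{lift} provides a compactly supported pair $(q^*,v^*)\in X^m([0,1];\R^3)$ with these derivatives in $\Fl$. For $R$ larger than the norm of this pair, let
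\[
\Cs=\big\{(q,v)\in W^m:\ (q,v)\equiv_{m-1}(q^*,v^*),\ \|(q,v)\|_m\leq R\big\}.
\]
Throughout this section $(q,v)\in\Cs$. By construction,
\begin{equation}\label{flat}
E_1\equiv_{m-2}0,\qquad E_2\equiv_{m-2}0 .
\end{equation}

From now on $C$ denotes constants that depend only on the data of the problem, and $C_R$ constants that may also depend on $R$. \emph{The time $T$ is always taken small enough in terms of $R$.} Since $\|q-p_0\|_{CH^{m-1}}+\|\xi-x\|_{CH^m}\leq C_RT$, the pair $(q,s_0)$ then stays in a fixed compact subset of $\Us$, and $\xi$ is close to the identity in $C^1$.

We say that a function $f$ built from $(q,v)$ is \emph{controlled} if $f\in Y^m$, if $\|f'\|_{m-1}\leq C_R$, and if the derivatives $\pt^jf(0)$, $j\leq m-1$, depend only on the data. In that case
\[
\|f\|_{m-1}\leq[f]_m\leq C+C_RT\leq C .
\]
Smooth functions of controlled functions are controlled. In particular $q,v,\xi,\nabla\xi,\rho,\kappa$ and the force density $F$ of \eqref{ode} are controlled.

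\subsection{Motion of the solid}

The next lemma is the reason why the coupling costs no derivative.

\begin{lem}\label{force}
There is a controlled function whose value at every point of $\Sigma$ is $\Phi(t)$. Moreover, \eqref{ode} has a solution $z\in C^m([0,T])$ with norm at most $C_R$, and its derivatives at $t=0$ up to order $m$ depend only on the data.
\end{lem}

\begin{proof}
For small $r_0>0$, the map $(y,r)\mapsto y+rn(y)$ gives smooth coordinates $(y,r)\in\Sigma\times(-r_0,0]$ on a neighborhood of $\Sigma$ in $\overline\Fl$. Take $\theta\in C_c^\infty((-r_0,0])$ with $\theta(0)=1$. Define
\[
\langle f\rangle(y,r)=\theta(r)\int_\Sigma f(\tilde y,r)\dd\Gamma(\tilde y)
\]
in this neighborhood, and $\langle f\rangle=0$ elsewhere. The integral does not depend on $y$ and commutes with $\partial_r$. By the Cauchy--Schwarz inequality, $f\mapsto\langle f\rangle$ is therefore bounded on $H^j$ for every $j\geq0$, including $j=0$. It also commutes with $\pt$. Hence $\langle F\rangle$ is controlled, and it equals $\Phi$ on $\Sigma$.

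For $j\leq m-1$ we have $\|\pt^jF\|_1\leq C_R$. Thus $\Phi\in C^{m-1}([0,T])$ with norm at most $C_R$, and its derivatives at $t=0$ depend only on the data. The assertions on $z$ follow from \eqref{ode}.
\end{proof}

In view of \eqref{structure}, we obtain three consequences.
\begin{itemize}
\item[(a)] The functions $\delta,N,\delta',N'$ are traces of controlled functions that are bounded by $C_R$ in $W^m$.
\item[(b)] The function $b$ is bounded by $C_R$ in $L^\infty(0,T;H^{m-1/2}(\Gamma))$, because $z$ and $\Phi$ do not depend on $x$.
\item[(c)] The function $b$ is the trace of a controlled function, obtained by replacing $\Phi$ with $\langle F\rangle$. (Recall that $\Phi$ occurs in $b$ only on $\Sigma$.)
\end{itemize}

We next translate the compatibility conditions.

\begin{lem}\label{jets}
We have $\delta\equiv_m0$ on $\Gamma$.
\end{lem}

\begin{proof}
By (a), the derivatives in question are the same for all elements of $\Cs$. We may thus take $(q,v)=(q^*,v^*)$ and extend $s_0$ to $H^m(\R^3)$. For small times $\psi$ is then a diffeomorphism of a large ball, and by Lemma \ref{comp} the functions \eqref{dict} are of class $X^m$ on this ball. Put $w_i=\pt^iw(0)$.

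We claim that in $\Fl$ the derivatives of $(\bar p,\bar u,\bar s,\Theta)$ at $t=0$ are the formal ones up to order $m-1$. Suppose that this holds up to order $j\leq m-2$. Then $w_0,\dots,w_j$ are tangent to $\Gamma$, by Definition \ref{compat}. By (i), (ii) and \eqref{flat}, the first three equations of \eqref{fixed}, differentiated $j$ times, hold at $t=0$. As for the last one, the integral in (iii) consists of the fluxes through $\psi(t,\Sigma)$ of the fields $Z=\bar pe$ and $Z=\bar p\,e\times x$, with $e\in\R^3$. The divergence theorem and Reynolds' transport formula in $\psi(t,\So(0))$ give
\[
\frac{\mathrm d^j}{\mathrm dt^j}\int_{\psi(t,\Sigma)}Z\cdot n\dd\Gamma=\int_{\psi(t,\Sigma)}\big((\pt+w\Div)^jZ\big)\cdot n\dd\Gamma .
\]
At $t=0$, the field $(\pt+w\Div)^jZ-\pt^jZ$ is a combination of $w_0,\dots,w_{j-1}$ with scalar coefficients, so it has no flux through $\Sigma$. Hence the last equation of \eqref{fixed}, differentiated $j$ times, also holds at $t=0$. The derivatives of order $j+1$ are thus the formal ones, which proves the claim.

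It follows that $w_0,\dots,w_{m-1}$ are tangent to $\Gamma$. By (i), for $j\leq m$,
\[
\pt^j\delta(0)=(\pt+w\cdot\nabla)^jd_0\big|_{t=0}.
\]
This is a sum of terms $(w_{i_1}\cdot\nabla)\cdots(w_{i_r}\cdot\nabla)d_0$ with $r+i_1+\dots+i_r=j$. Each of them belongs to $H^{m+1-j}\subset H^1$ and vanishes on $\Gamma$, because $d_0$ does and the fields are tangent.
\end{proof}

\subsection{Estimate of the pressure}\label{sec_pressure}

We put the boundary particles back on the walls by setting
\[
\eta=\xi-\mathcal H(\delta N).
\]
By (a), $\pt^j(\delta N)$ and $\pt^{j+1}(\delta N)$ are bounded by $C_R$ in $H^{m-j-1/2}(\Gamma)$ for $j\leq m-1$. Together with Lemma \ref{jets}, this shows that $\nabla\eta$ is controlled and that $\nabla\eta\equiv_{m-1}\nabla\xi$. In particular $\nabla\eta$ is close to $I$. Define the controlled functions
\[
B=(\nabla\eta)^{-1},\qquad J=\det\nabla\eta,\qquad a=\rho\kappa J,\qquad A=JBB^\intercal .
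\]
For $x\in\Gamma$, the point $\eta(t,x)=\xi-\delta N$ is the point of $\partial\Fl(t)$ nearest to $\xi(t,x)$, and $N$ is the unit normal at that point. The vector $\cof(\nabla\eta)n=JB^\intercal n$ is also normal there. So it equals $\mu N$, where $\mu=JB^\intercal n\cdot N$ does not vanish. Consequently, for any $P$,
\begin{equation}\label{conormal}
A\nabla P\cdot n=\mu\,\nabla_\eta P\cdot N\qquad\text{on }\Gamma .
\end{equation}

Piola's identity $J\Div_\eta V=\Div(JBV)$ and the formula $\Div_\eta V=\tr(\nabla V\,B)$ give, for any $(P,V)$,
\begin{equation}\label{identity}
(aP')'-\Div(A\nabla P)-L(P,V)=\rho J\Big(\big(\kappa P'+\Div_\eta V\big)'-\Div_\eta\big(V'+\rho^{-1}\nabla_\eta P\big)\Big),
\end{equation}
where $L$ is the first order operator
\[
L(P,V)=\kappa(\rho J)'P'-\rho^{-1}\nabla\rho\cdot A\nabla P-\rho J\tr(\nabla V\,B').
\]
The coefficients of $L$ are bounded by $C_R$ in $W^{m-1}$. Guided by \eqref{identity} and \eqref{delta}, we define the new pressure $P$ by
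\begin{equation}\label{P}
(aP')'-\Div(A\nabla P)=L(q,v)\ \text{ in }\Fl,\qquad\nabla_\eta P\cdot N=\rho b\ \text{ on }\Gamma,\qquad(P,P')(0)=(q_0,q_1).
\end{equation}

\begin{prop}\label{pressure}
The problem \eqref{P} has a unique solution $P\in X^m$. It satisfies $P\equiv_{m-1}q$ and $\|P\|_m\leq C$.
\end{prop}

\begin{proof}
By (a) and (c), $\mu\rho b$ is the trace of a controlled function $g$. By \eqref{conormal}, the problem \eqref{P} is \eqref{W} with
\[
G=gn,\qquad f=L(q,v)+\Div G .
\]
We have $\|L(q,v)\|_{m-1}\leq C_R$, and the derivatives of $L(q,v)$ at $t=0$ up to order $m-2$ depend only on the data. Hence $\Ds_m\leq C+C_RT\leq C$. The coefficients satisfy \eqref{coef} with $\lambda$ independent of $R$, and $\eps\leq C_RT$.

Since $\nabla\eta\equiv_{m-1}\nabla\xi$, the relations \eqref{flat} remain true when $\xi$ is replaced by $\eta$ in \eqref{lag}. Applying \eqref{identity} to $(q,v)$, we get
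\[
(aq')'-\Div(A\nabla q)\equiv_{m-3}L(q,v).
\]
The formal derivatives for \eqref{P} are therefore $P_j=q_j$ for $j\leq m-1$. Furthermore, by \eqref{conormal}, \eqref{delta} and Lemma \ref{jets},
\[
(A\nabla q-G)\cdot n=\mu\rho\big((v'+\rho^{-1}\nabla_\eta q)\cdot N-\delta''\big)\equiv_{m-2}0\qquad\text{on }\Gamma .
\]
So the data are $m$-admissible, and Proposition \ref{wave} applies.
\end{proof}

\subsection{Estimate of the velocity}

We define the new velocity by
\begin{equation}\label{V}
V(t)=u_0-\int_0^t\rho^{-1}\nabla_\eta P\dd\tau .
\end{equation}

\begin{prop}\label{velocity}
We have $V\in X^m$, $V\equiv_{m-1}v$ and $\|V\|_m\leq C$.
\end{prop}

\begin{proof}
Since $\rho^{-1}B$ is controlled, Proposition \ref{pressure} gives $V,V'\in X^{m-1}$ with norms at most $C$. With \eqref{flat} it also gives $V'\equiv_{m-2}v'$. It only remains to bound $V$ in $CH^m$. Consider the operator
\[
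\Es(t)V=\big(\Div_\eta V,\ \curl_\eta V,\ V\cdot N|_\Gamma\big),
\]
with values in $\mathbb H^j=H^{j-1}\times H^{j-1}\times H^{j-1/2}(\Gamma)$. Its time derivative $\Es'(t)$ has coefficients $B'$ and $N'$. By \eqref{product} and (a), $\Es'(t)$ maps $H^j$ to $\mathbb H^j$ with norm at most $C_R$, for $j=m-1$ and $j=m$. From \eqref{identity}, \eqref{P}, \eqref{V} and $\curl_\eta\nabla_\eta=0$ we obtain
\[
\big(\Es V+(\kappa P',0,0)\big)'=\Es'V+\Big(\frac{L(q,v)-L(P,0)}{\rho J},\ -\nabla_\eta(\rho^{-1})\times\nabla_\eta P,\ -b\Big).
\]
The last triple is bounded by $C_R$ in $L^\infty(0,T;\mathbb H^m)$, by \eqref{product} and (b), while $\kappa P'$ is bounded by $C$ in $CH^{m-1}$. Integration in time gives
\[
\Es(0)V=\gamma+(\Es(0)-\Es(t))V+\int_0^t\Es'V\dd\tau,\qquad \gamma\in C([0,T];\mathbb H^m),\quad\sup_t\|\gamma\|_{\mathbb H^m}\leq C .
\]
Now $\Es(0)V=(\Div V,\curl V,V\cdot n|_\Gamma)$. With the operator $\Pi$ of Lemma \ref{divcurl}, it follows that
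\[
V-\Ks V=\Pi(V,\gamma),\qquad\Ks V:=\Pi\Big(0,\ (\Es(0)-\Es(t))V+\int_0^t\Es'V\dd\tau\Big).
\]
The function $\Pi(V,\gamma)$ is bounded by $C$ in $CH^m$, and $\Ks$ has norm at most $C_RT$ on $CH^{m-1}$ and on $CH^m$. We conclude by \eqref{series}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

{\bf Step 1}. \emph{A fixed point.}
The bounds of Propositions \ref{pressure} and \ref{velocity} do not depend on $R$. We can thus choose $R$ large, and then $T$ small, so that $\Lambda(q,v)=(P,V)$ maps $\Cs$ into $\Cs\cap X^m$.

The set $\Cs$ is nonempty and convex, and it is compact in $C^1([0,T]\times\overline\Fl)$. Indeed, the first derivatives of its elements are bounded in $H^2$ and uniformly Lipschitz in time with values in $H^1$, so Ascoli's theorem applies. The bound by $R$ passes to weak-$*$ limits. The conditions at $t=0$ pass to the limit because the time derivatives of order at most $m-1$ are relatively compact in $C([0,T];L^2)$.

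Let a sequence converge to $(q,v)$ in $\Cs$ for this topology. Then $\Phi$ converges uniformly, $z$ converges in $C^1([0,T])$, and $\delta N$ converges in $C^1([0,T];C^1(\Gamma))$. Hence $\nabla\eta$ and $\nabla\eta'$ converge in $C([0,T];L^2)$, and also uniformly since they are bounded in $H^2$. All the coefficients and right sides in \eqref{P} and \eqref{V} therefore converge uniformly. Any limit point of the images solves \eqref{P}, in the weak form, and \eqref{V} for the pair $(q,v)$. By uniqueness in Proposition \ref{wave} it equals $\Lambda(q,v)$. Thus $\Lambda$ is continuous, and Schauder's theorem gives a fixed point $(q,v)\in\Cs\cap X^m$.

\smallskip
{\bf Step 2}. \emph{The fixed point is a solution.}
By \eqref{delta}, \eqref{V} and the boundary condition in \eqref{P},
\[
\delta''=-\rho^{-1}\nabla_\eta q\cdot N+b=0 .
\]
Lemma \ref{jets} then gives $\delta=0$, so that $\eta=\xi$. Now \eqref{V} says that $E_2=0$, and \eqref{identity} with \eqref{P} gives $E_1'=0$. As $E_1(0)=0$, we have $E_1=0$.

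By Lemma \ref{force}, $z\in C^m([0,T])$. Hence $\bar l,\bar\omega\in C^m([0,T])$ and $\psi=\phi^{-1}\circ\xi\in X^m$. After decreasing $T$, a Sobolev extension of $\psi-x$ is small in $C^1(\R^3)$. So $\psi$ extends to a continuous family of diffeomorphisms of $\R^3$ starting from the identity. Since $d_0\circ\psi=\delta=0$ on $\Gamma$, each component of the compact surface $\Gamma$ is mapped into, and hence onto, itself. By continuity in time each component of $\R^3\setminus\Gamma$ is preserved as well. Thus $\psi(t,\cdot)$ is a diffeomorphism of $\overline\Fl$, and $\psi(t,\Sigma)=\Sigma$.

By Lemma \ref{comp}, the functions \eqref{dict} belong to $X^m\subset C^1([0,T]\times\overline\Fl)$. They solve \eqref{fixed} by (i)--(iii), and $w\cdot n=0$ on $\Gamma$ because $\psi'=w\circ\psi$ and $\psi$ preserves $\Gamma$. They take the prescribed initial values, and $(\bar p,\bar s)$ has the same range as $(q,s_0)$, which lies in $\Us$. This proves existence.

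\smallskip
{\bf Step 3}. \emph{Uniqueness.}
Consider two solutions as in the theorem. By continuation, it is enough to compare them on an interval $[0,t_1]$ on which both bodies remain in the interior of $\{\chi=1\}$. Denote the differences of $\bar p,\bar u,\bar s,\Theta,\phi$ by $\tilde p,\tilde u,\tilde s,\tilde\Theta,\tilde\phi$, and put
\[
e(t)=\sup_{\tau\leq t}\big(\|(\tilde p,\tilde u,\tilde s)(\tau)\|_{L^2}^2+|\tilde\Theta(\tau)|^2\big).
\]
In this step the constants may depend on the two solutions. The ordinary differential equations for $h$, $Q$ and $\phi$ give
\[
\|\tilde\phi(t)\|_{C^2}+\|\tilde\phi'(t)\|_{C^1}\leq Ce(t)^{1/2}.
\]
Both solutions are $C^1$. Hence the left sides of \eqref{fixed}, with the coefficients of the first solution and applied to the differences, are bounded by $Ce^{1/2}$ in $L^2$ and in $\R^6$ respectively. Multiply them by $\tilde p,\tilde u,\tilde s,\tilde\Theta$ and integrate by parts. The transport terms leave no boundary contribution because $w\cdot n=0$, and we get
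\[
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\int_\Fl\big(\kappa\tilde p^2+\rho M\tilde u\cdot\tilde u+\tilde s^2\big)+\mathbb M\tilde\Theta\cdot\tilde\Theta\Big)+\int_\Gamma\tilde p\,\tilde u\cdot n\dd\Gamma-\tilde\Theta\cdot\int_\Sigma\tilde pK\dd\Gamma\leq Ce .
\]
The boundary integrals cancel, since $\tilde u\cdot n=K\cdot\tilde\Theta$ on $\Sigma$ and $\tilde u\cdot n=0$ on $\partial\Omega$. Therefore $e(t)\leq C\int_0^te$, and $e=0$. \qed

\appendix

\section{Useful lemmas}

\begin{lem}\label{lift}
Given $f_j\in H^{k-j}$ for $0\leq j\leq k$, there is a compactly supported $f\in X^k([0,1];\R^3)$ such that $\pt^jf(0)=f_j$ in $\Fl$.
\end{lem}

\begin{proof}
Extend each $f_j$ to $\R^3$, take $\theta\in C_c^\infty(\R)$ equal to $1$ near $0$, and define the spatial Fourier transform of $f$ by
\[
\hat f(t,\zeta)=\theta\big(t(1+|\zeta|)\big)\sum_{j\leq k}\frac{t^j}{j!}\hat f_j(\zeta).
\]
Then $|\pt^i\hat f|\leq C\sum_j(1+|\zeta|)^{i-j}|\hat f_j|$, so $f$ is of class $X^k$ by dominated convergence. Finally multiply by a cut-off equal to $1$ on $\Fl$.
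\end{proof}

\begin{lem}\label{comp}
Let $\Os$ be smooth and bounded, and let $\psi\in X^m([0,T];\Os)$ be a $C^1$ diffeomorphism of $\overline\Os$ at each time. Then $f\mapsto f\circ\psi^{-1}$ preserves $X^k([0,T];\Os)$ for $0\leq k\leq m$.
\end{lem}

\begin{proof}
The map $\Psi(t,x)=(t,\psi(t,x))$ is a $C^1$ diffeomorphism. The case $k=0$ follows from a change of variables and the density of continuous functions. For $k\geq1$,
\[
\partial_{t,x}(f\circ\Psi^{-1})=\big(\partial_{t,x}f\,(\partial_{t,x}\Psi)^{-1}\big)\circ\Psi^{-1}.
\]
The matrix $(\partial_{t,x}\Psi)^{-1}$ is of class $X^{m-1}$, so the product is of class $X^{k-1}$ by \eqref{product}. We conclude by induction.
\end{proof}

The last lemma is the usual div-curl estimate, in the form of a representation formula.

\begin{lem}\label{divcurl}
There is a linear operator $\Pi$, bounded from $H^{j-1}\times\mathbb H^j$ to $H^j$ for every $j\geq2$, such that
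\[
V=\Pi\big(V,(\Div V,\curl V,V\cdot n|_\Gamma)\big)\qquad\text{for every vector field }V\in H^2 .
\]
\end{lem}

\begin{proof}
Given $V\in H^{j-1}$ and $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in\mathbb H^j$, solve in turn
\begin{align*}
\Delta r&=n\cdot(\nabla\gamma_1-\curl\gamma_2)+2\nabla n:\nabla V+\Delta n\cdot V, & r|_\Gamma&=\gamma_3,\\
U-\Delta U&=V-\nabla\gamma_1+\curl\gamma_2, & \partial_nU|_\Gamma&=\nabla r-(\nabla n)^\intercal V+\gamma_2\times n .
\end{align*}
The first is a Dirichlet problem, and the second is a Neumann problem for each Cartesian component. Thus $r,U\in H^j$ with the required bound, and we set $\Pi(V,\gamma)=U$. If $V\in H^2$ and $\gamma=(\Div V,\curl V,V\cdot n|_\Gamma)$, the identities
\[
\Delta V=\nabla\Div V-\curl\curl V,\qquad(n\cdot\nabla)V=\nabla(V\cdot n)-(\nabla n)^\intercal V+\curl V\times n
\]
show, by uniqueness, that $r=V\cdot n$ and then that $U=V$.
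\end{proof}

\end{document}
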